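\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ther}{Theorem}
\newtheorem{cor}[ther]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\cp{\mathbf{CP}^2}
\def\cpbar{\overline{\mathbf{CP}}{}^{2}}
\def\BB{\mathcal{B}}
\def\so{\mathfrak{so}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Ruberman's obstruction to smooth isotopy, without gluing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Counting anti-self-dual (ASD) connections along a path of metrics gives an invariant of a diffeomorphism of a $4$-manifold. Ruberman~\cite{R98} introduced this invariant. With it he found the first diffeomorphism of a simply connected $4$-manifold that is isotopic to the identity topologically but not smoothly. The definition is a short cobordism argument. The difficulty is the computation, which in~\cite{R98} rests on obstructed gluing theory for a family of metrics. This paper gives a computation that uses no gluing theorem.

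We recall the examples. Let $X_0,X_1$ be closed, oriented, simply connected $4$-manifolds with $b^+$ odd and at least $3$. Suppose that $X_0\#\cp\cong X_1\#\cp$, by an orientation preserving diffeomorphism under which the projective lines $S_0,S_1$ are homologous. Blowing up twice, with exceptional spheres $E_1,E_2$, gives a manifold
$$
Z=X_0\#N=X_1\#N,\qquad N=\cp\#\cpbar\#\cpbar .
$$
A sphere $\Sigma$ of square $-1$ determines a diffeomorphism $\rho^\Sigma$, supported near $\Sigma$, that acts on homology by $x\mapsto x+2(x\cdot\Sigma)\Sigma$. Put
$$
f_j=\rho^{S_j+E_1+E_2}\circ\rho^{S_j-E_1+E_2},\qquad f=f_1\circ f_0^{-1}.
$$
Since $f$ acts trivially on homology, it is topologically isotopic to the identity~\cite{Perron,Quinn,GGHKP}.

The groups $H^2(X_0)$ and $H^2(X_1)$ are the same subgroup of $H^2(Z)$. Take $\SO(3)$ bundles on $X_0$ and $X_1$ with the same $w_2\ne0$ and the same $p_1$, whose moduli spaces have formal dimension zero. Let $D_{X_0}$ and $D_{X_1}$ be the resulting Donaldson invariants, defined with the same homology orientation and the same integral lift of $w_2$.

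\begin{ther}[Ruberman]\label{main}
The one-parameter invariants $D_Z(f_0)$, $D_Z(f_1)$ and $D_Z(f)$ are well-defined integers, and
\begin{enumerate}
\item $D_Z(f_j)=-4D_{X_j}$ for $j=0,1$;
\item $D_Z(f)=D_Z(f_1)-D_Z(f_0)$.
\end{enumerate}
\end{ther}

\begin{cor}[Ruberman]\label{maincor}
There is no smooth isotopy from $f$ to the identity unless $D_{X_0}=D_{X_1}$.
\end{cor}

Ruberman's proof makes a path of metrics on $N$ generic in three ways. It carries no irreducible instantons, it crosses the walls of reducibles transversally, and the reducibles have no extra deformations. Near each crossing the moduli space of $Z$ is described by the Kuranishi model for gluing with a parameter, and the Euler class of an obstruction bundle gives the local contribution. The crossings are then counted in the hyperbolic plane.

We need none of these steps. Instead we cut $Z$ along the connected sum sphere and turn the matching condition off, by a linear homotopy of boundary conditions. Stokes' theorem shows that no solutions escape, so the invariant is a product of two degrees. The factor from $N$ has a circle symmetry, which reduces it to a linear problem. The number $4$ appears as the number of orbits of a translation. Apart from the theory needed to define $D_Z$, the only analytic input is the elliptic estimate for one linear boundary value problem.

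The tools have precedents. Homotopies of boundary conditions appear in Manolescu's gluing theorem for the Bauer--Furuta invariants~\cite{Man} and, for linear operators, in index theory~\cite{BL}. The idea of proving a connected sum formula by a homotopy is Bauer's~\cite{Bauer}. Our gauge condition is Khandhawit's~\cite{Kh}, the description of a moduli space by matching boundary values is standard~\cite[\S19]{KM}, and so is localization for circle actions~\cite{AB}. What we add is a homotopy of this kind for the Yang--Mills equations, and its use to prove Theorem~\ref{main}. Ruberman's sequel~\cite{R99} and the Seiberg--Witten analogue of Baraglia and Konno~\cite{BK} both use gluing theory. Other constructions of such diffeomorphisms, for example~\cite{KM20}, concern different maps and do not give Theorem~\ref{main}.

\section{Definition of the invariants}\label{defsec}

The material of this section is from~\cite{R98}. We include the proofs, which are short.

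\subsection{The Yang--Mills invariant}
Let $Y$ be closed, oriented and simply connected, and let $P\to Y$ be an $\SO(3)$ bundle. A connection with nontrivial stabilizer is \emph{reducible}: it preserves a splitting $\R\oplus L$. Every ASD connection on $P$ has the same energy $\|F\|^2=E(P)$, a fixed positive multiple of $-p_1(P)$. The moduli space has formal dimension $d(P)=-2p_1(P)-3(1+b^+)$. Call $P'$ \emph{lower} than $P$ if it has the same $w_2$ and $E(P')<E(P)$. In that case $p_1(P')\ge p_1(P)+4$, and so $d(P')\le d(P)-8$.

We use three foundational results.

\smallskip\noindent\textbf{(F1) Compactness} (Uhlenbeck; \cite[\S4.4]{DK}). A sequence of ASD connections of bounded energy has a subsequence that converges smoothly, modulo gauge, away from finitely many points. A definite amount of energy is lost at each of these points. Small energy on a ball bounds all derivatives on a smaller ball, in a suitable gauge. An ASD connection of finite energy extends over a puncture.

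\smallskip\noindent\textbf{(F2) Generic metrics} (\cite{FU}, \cite[\S4.3]{DK}). If $w_2(P)\neq0$ and $k<b^+$, a generic $k$-parameter family of metrics has no reducible ASD connections. Its moduli space is cut out transversally, with dimension $d(P)+k$. It suffices to perturb the metrics in any given open set.

\smallskip\noindent\textbf{(F3) Orientations} (\cite[\S3]{D87}, \cite[\S7.1]{DK}). An orientation of $H^+(Y)$ and an integral lift $c$ of $w_2$ orient the determinant line, as follows. At a reducible connection on $\R\oplus L$ with $c_1(L)=c$, the linearized operator is the sum of a real part, oriented by $H^+(Y)$, and a complex linear part. Other values of $p_1$ are reached by attaching standard instantons in a ball. Reversing the orientation of $H^+(Y)$ changes the sign, and replacing $c$ by $c'$ multiplies it by $(-1)^{((c'-c)/2)^2}$.

\smallskip
A Fredholm section of index zero, with oriented determinant line and compact zero set, has a \emph{degree}. This is the signed count of zeros after a small generic perturbation~\cite{Smale}. It is invariant under homotopies whose total zero set is compact. If the base has a boundary, we require that there be no zeros on it.

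Now suppose that $b^+(Y)>2$, $w_2(P)\ne0$ and $d(P)=-1$. Call a metric \emph{good} if neither $P$ nor any lower bundle carries an ASD connection. Generic metrics are good. For good metrics $g,g'$, let $D_Y(g,g')$ be the signed count of ASD connections on $P$ along a generic path from $g$ to $g'$. By (F1) and (F2) the count is finite, and a generic homotopy of paths gives a compact oriented cobordism. So the count does not depend on the path, and
\begin{equation}\label{cocycle}
D_Y(g,g'')=D_Y(g,g')+D_Y(g',g'').
\end{equation}
More generally, $D_Y(g,g')$ is the degree of $F^+$ along any path with no reducible solutions on $P$ and no solutions on lower bundles. Indeed, by (F1) these conditions give compactness and persist under small perturbations.

The overall sign of $D_Y$ depends on how the parameter interval is combined with the orientation in (F3). This convention is not spelled out in~\cite{R98}. We fix it once, independently of all manifolds, in the proof of Theorem~\ref{formula}.

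\subsection{Basic properties}
Call an orientation preserving diffeomorphism $h$ of $Y$ \emph{admissible} if it preserves $w_2(P)$ and the orientation in (F3). Such maps form a group, and $D_Y(h^*g,h^*g')=D_Y(g,g')$ for each of them. Set $D_Y(h)=D_Y(g,h^*g)$ for a good metric $g$.

\begin{lemma}\label{hom}
The integer $D_Y(h)$ is independent of $g$. It is additive under composition, and it vanishes if $h$ is smoothly isotopic to the identity.
\end{lemma}

\begin{proof}
By~\eqref{cocycle},
$$
D_Y(g,h^*g)-D_Y(g',h^*g')=D_Y(g,g')-D_Y(h^*g,h^*g')=0 .
$$
Applying~\eqref{cocycle} to $g$, $h^*g$ and $k^*h^*g$ gives $D_Y(h\circ k)=D_Y(h)+D_Y(k)$. An isotopy $h_t$ from the identity gives a path $h_t^*g$ of good metrics, along which there is nothing to count.
\end{proof}

\section{Smoothly non-isotopic diffeomorphisms}

Let $X$ be $X_0$ or $X_1$, with its bundle $P_X$ and lift $c_X$. Let $s,e_1,e_2\in H^2(N)$ be dual to the line and the exceptional spheres, and put $c_N=s+e_1+e_2$. Write $L_\xi$ for the line bundle with first Chern class $\xi$, and let $P_N=\R\oplus L_{c_N}$. Then $p_1(P_N)=-1$ and $d(P_N)=-4$, and the bundle $P_Z=P_X\#P_N$ has $d(P_Z)=-1$. To define $D_Z$ we use the lift $c_X+c_N$, and the homology orientation of $X$ followed by $s$. These data on $Z$ are the same for $X_0$ and $X_1$. Put
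$$
\Xi=\{\xi\in H^2(N;\Z)\mid \xi\equiv c_N \bmod 2,\ \xi^2=-1\},\qquad
\epsilon(\xi)=(-1)^{((\xi-c_N)/2)^2}.
$$

Fix generic metrics $g_X$ on $X$ and $g_0$ on $N$, flat on the balls used to form the connected sum. Let $\varphi$ be a diffeomorphism of $N$ that is the identity on the ball, with $\id\#\varphi$ admissible. We use the straight path
$$
g_t=(1-t)g_0+t\,\varphi^*g_0 ,
$$
which need not be generic. By (F2), $P_N$ has no ASD connection at $t=0$ or $t=1$. Let $\omega_t$ be the class of the self-dual harmonic form of $g_t$, scaled so that $\omega_t\cdot s=1$. The following is equivalent to the wall-crossing formula of~\cite[\S3.1]{R98}.

\begin{theorem}\label{formula}
With this notation,
$$
D_Z(\id\#\varphi)=D_X\sum_{\xi\in\Xi}\epsilon(\xi)\,
\frac{\sgn(\xi\cdot\omega_0)-\sgn(\xi\cdot\omega_1)}2 .
$$
\end{theorem}

The sum is finite: since $\omega_t^\perp$ is negative definite, only finitely many $\xi\in\Xi$ are orthogonal to some $\omega_t$.

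\subsection{Uncoupling the summands}
Let $Y$ stand for $X$ or $N$, and trivialize $P_Y$ over the flat ball. A conformal change turns the punctured ball into a half-cylinder. Cut this off at length $T$ to obtain $Y_T$, and let $Z_T=X_T\cup_{S^3}N_T$. Orient $S^3$ as $\partial X_T$, and let the cylinder coordinate $\tau$ increase from $X$ to $N$. The metrics on $Z_T$ at $t=0$ and $t=1$ are related by $\id\#\varphi$.

Let $\BB_Y$ be the space of $L^2_3$ connections $A_Y$ on $Y_T$ whose restriction $a_Y$ to $S^3$ is a coclosed $1$-form, modulo $L^2_4$ gauge transformations equal to $1$ on $S^3$. It is a Hilbert manifold, with slices $d_A^*b=0$. The group $\SO(3)$ acts on it through gauge transformations that are constant on $S^3$.

The operator $*d$ is invertible on coclosed $1$-forms on $S^3$. Write $a=a^++a^-$ for the splitting into its positive and negative spectral subspaces. For $r\in[0,1]$ consider the $\SO(3)$-equivariant section
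$$
\Psi_r(A_X,A_N,t)=\bigl(F^+_{A_X},\ a_X^--r\,a_N^-\,;\ \ F^+_{A_N},\ a_N^+-r\,a_X^+\bigr)
$$
over $\BB_X\times\BB_N\times[0,1]$. Curvatures are measured in $L^2_2$ and boundary values in $L^2_{5/2}$. At $r=1$ the boundary condition says that $a_X=a_N$. At $r=0$ the section is a pair $(\Psi_X,\Psi_N)$ of independent problems, and only $\Psi_N$ involves $t$.

The reason for this choice of homotopy is the following inequality. Put $q(a)=\int_{S^3}\langle a\wedge da\rangle$. Then $q(a)=q(a^+)+q(a^-)$ and $\pm q(a^\pm)\ge0$, so the boundary condition gives
\begin{equation}\label{sign}
q(a_X)-q(a_N)=(1-r^2)\bigl(q(a_X^+)-q(a_N^-)\bigr)\ \ge\ 0 .
\end{equation}

We use the standard criterion for a boundary problem to be elliptic~\cite{Seeley,Grubb}. Let $\mathcal D$ be a first order elliptic operator, and $B$ a pseudodifferential boundary operator of order zero with values in the range of a pseudodifferential projection. Suppose that, at the level of symbols, $B$ maps the decaying solutions of $\mathcal D$ on a half-cylinder isomorphically onto that range. Then $(\mathcal D,B)$ is Fredholm, elliptic regularity holds up to the boundary, and
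\begin{equation}\label{elliptic}
\|b\|_{L^2_{k+1}}\le C\bigl(\|\mathcal Db\|_{L^2_k}+\|Bb\|_{L^2_{k+1/2}}+\|b\|_{L^2}\bigr).
\end{equation}

\begin{lemma}\label{linear}
The linearization of $\Psi_r$, together with the gauge conditions, is elliptic for every $r$. Where $a_X$ and $a_N$ are small, $\Psi_1$ modulo $\SO(3)$ has the same zeros as the ASD equation on $Z_T$, and the linearizations have the same kernels and cokernels.
\end{lemma}

\begin{proof}
Regard the collars of $\partial X_T$ and $\partial N_T$ as a single collar with a doubled bundle. The leading part of the operator is $d^*\oplus d^+$. The boundary operator consists of the exact parts of the two boundary values and the two boundary terms of $\Psi_r$.

By separation of variables, a decaying solution on a half-cylinder is $dh+b$, where $h$ is harmonic and $b(\tau)$ is a coclosed form on $S^3$ with $\partial_\tau b=-{*d}b$. Decay into $X$ means $b^+=0$, and decay into $N$ means $b^-=0$. On such solutions the terms containing $r$ vanish, and the boundary operator records exactly $dh|_{S^3}$ and $b|_{S^3}$ on each side. It is therefore an isomorphism for every $r$.

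Given a zero of $\Psi_1$, put both connections in temporal gauge near $S^3$. The equation expresses $\partial_\tau a$ in terms of $a$, so all derivatives match and we obtain a smooth ASD connection on $Z_T$. Conversely, by the slice theorem on $S^3$, a connection near the trivial one has a small coclosed representative, unique up to $\SO(3)$. The same reasoning applies to the linearized equation with a right-hand side. Jumps across $S^3$ in the normal component and its derivatives are removed by infinitesimal gauge transformations. Jumps in the normal derivatives of the tangential component correspond bijectively to jumps in the right-hand side and its derivatives.
\end{proof}

Next we restrict to connections that are small near the cut. Let $\mathcal C$ be the collar of $\partial Y_T$ of length one. Let $W$ be the space of $L^2_3$ forms $a$ on $\mathcal C$ such that $d^*a=0$, the restriction to $S^3$ is coclosed, and the normal component vanishes at the other end. Solving the Laplace equation with Dirichlet data on $S^3$ and Neumann data at the other end shows that $W$ is a slice at the trivial connection. So a small $\delta$-ball in $W$ is a chart for connections on $\mathcal C$, modulo gauge transformations equal to $1$ on $S^3$. Let $U_Y\subset\BB_Y$ be the open set whose restrictions to $\mathcal C$ lie in this chart, and put $U=U_X\times U_N$.

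On $W$ we have $\|a\|_{L^2_1}\le C\|da\|_{L^2}$. To see this, write $a=b+dh$ with $b$ in Coulomb--Neumann gauge. Then $\|b\|_{L^2_1}\le C\|da\|_{L^2}$, because $H^1(\mathcal C)=0$. The function $h$ is harmonic, its normal derivative vanishes at the inner end, and $-dh|_{S^3}$ is the exact part of $b|_{S^3}$. Hence $\|dh\|_{L^2_1}\le C\|b\|_{L^2_1}$.

Since $L^2_3\subset C^0$, it follows for small $\delta$ that on $U_Y$
\begin{equation}\label{collar}
\|a\|_{L^2_1(\mathcal C)}\le C\|F\|_{L^2(\mathcal C)},\qquad
|\cs(a_Y)-q(a_Y)|\le C\delta\,\|F\|^2_{L^2(\mathcal C)} .
\end{equation}
Here $\cs$ is the Chern--Simons functional, which is $q$ plus a cubic term. The constants do not depend on $T$, and we fix $\delta$ with $C\delta\le\frac12$.

By Stokes' theorem, ASD connections on $X_T$ and $N_T$ have energies
\begin{equation}\label{stokes}
E(P_X)-\cs(a_X)\qquad\text{and}\qquad E(P_N)+\cs(a_N).
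\end{equation}
Put $E=E(P_X)+E(P_N)=E(P_Z)$. Combining \eqref{sign}, \eqref{collar} and~\eqref{stokes}, every zero of $\Psi_r$ in $U\times[0,1]$ satisfies
\begin{equation}\label{key}
(\text{energy off the collars})+\tfrac12(\text{energy on the collars})\ \le\ E .
\end{equation}

\begin{lemma}\label{compact}
The following hold for all large $T$.
\begin{enumerate}
\item The zeros of $\Psi_r$ in $U\times[0,1]$, for $0\le r\le 1$, form a compact set. On it $A_X$ is irreducible and $t\ne0,1$. The corresponding statements hold for $\Psi_X$ and $\Psi_N$ separately.
\item For each $t$, no bundle lower than $P_Z$ has an ASD connection over $Z_T$, and every ASD connection on $P_Z$ comes from a zero of $\Psi_1$ in $U\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence of zeros with $T\to\infty$. By \eqref{key} and (F1), a subsequence converges away from finitely many points to ASD connections on $X$ and $N$, on bundles with the original $w_2$. No bundle lower than $P_X$ has an ASD connection, since $g_X$ is generic. No bundle lower than $P_N$ has one, since its energy would be negative. So the two limits have total energy at least $E$.

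Thus, for each $\eta>0$, a fixed compact set missing the exceptional points eventually carries energy at least $E-\eta$. By~\eqref{key}, at most $2\eta$ remains for everything else. It follows that there are no bubbles, that the limits live on $P_X$ and $P_N$, and that the energy far down the cylinders tends to zero. In particular, $A_X$ is eventually irreducible, $t$ stays away from $0$ and $1$, and the curvature is uniformly bounded away from the boundary.

On the collars, the representatives $a\in W$ satisfy $d^*a=0$, $d^+a=-(a\wedge a)^+$ and the boundary conditions. They are bounded in $L^2_3$, which is an algebra. Applying~\eqref{elliptic} to a cut-off of $a$ bounds them in $L^2_4$ near $S^3$. Together with the interior bounds, this makes the restrictions to the collars subconverge in $L^2_3$ modulo gauge. By~\eqref{collar} the limit is trivial.

The sequence was arbitrary. So for all large $T$, every zero has $A_X$ irreducible and $t\neq0,1$, obeys a uniform interior curvature bound, and lies in the $\delta/2$-balls on the collars. For fixed $T$, the interior and boundary estimates just used then give compactness. At $r=0$ we have $q(a_X)\ge0\ge q(a_N)$, so the argument applies to each side alone. This proves (1).

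For (2), apply the same energy count to ASD connections on $Z_T$ with the given $w_2$ and energy at most $E$. It shows that the energy equals $E$, and that the connections become flat in the middle of the neck as $T\to\infty$. Choose a trivialization there in which they are small and are coclosed on $S^3$. The energies of the two halves tend to $E(P_X)$ and $E(P_N)$. By~\eqref{stokes}, the bundles defined by this trivialization are $P_X$ and $P_N$, so the connections lie in $U$.
\end{proof}

It remains to follow the orientation along the homotopy. Let $\ell_r$ be the linearization of $\Psi_r$, at fixed $t$, for real-valued forms. Let $H$ be a space of closed $2$-forms, supported off the neck, that represents $H^+(X)\oplus\R s$. Suppose that $h\in H$, that $b$ satisfies the boundary conditions, and that $h+db$ is ASD. By Stokes' theorem and~\eqref{sign},
$$
-\|h+db\|^2=[h]^2+q(b_X)-q(b_N)\ge[h]^2 .
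$$
So $h=0$ and $b$ is pure gauge. The index of $\ell_r$ is that of $\ell_1$, namely $-b^+(Z)$. Hence
\begin{equation}\label{coker}
\ell_r \text{ is injective and its cokernel is identified with } H,\text{ for every } r .
\end{equation}

The linearizations of $\Psi_r$ are defined at all pairs of connections, and the space of pairs is homotopy equivalent to the subspace of those trivial near $S^3$. So an orientation of the determinant line on $Z$ induces one for every $r$.

To identify it at $r=0$, follow (F3) for the lift $c_X+\xi$, where $\xi\in\Xi$. Take the reference connection trivial on the neck, and attach any instantons in $X$, away from the neck. The homotopy does not affect the instantons. It is complex linear on the complex part, and on the real part it is described by~\eqref{coker}. So at $r=0$ we get a product orientation. The factor for $\Psi_X$ is given by the recipe (F3) for $c_X$. The factor $o_\xi$ for $\Psi_N$ is given by the splitting $\R\oplus L_\xi$ and the class $s$. Since $D_Z$ is defined with the lift $c_X+c_N$, we orient $\Psi_N$ by $\epsilon(\xi)o_\xi$, which by (F3) does not depend on $\xi$. Reordering the factors contributes only a fixed sign, since $b^+(X)$ is always odd. We absorb it in the convention for the $t$-interval.

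\begin{lemma}\label{product}
For large $T$ we have $D_Z(\id\#\varphi)=D_X\cdot\deg\Psi_N$, where $\Psi_N$ is regarded as a section over $U_N\times[0,1]$, with no quotient by $\SO(3)$.
\end{lemma}

\begin{proof}
Divide $U\times[0,1]$ by $\SO(3)$, which acts freely where $A_X$ is irreducible. By Lemma~\ref{compact}, the path of metrics on $Z_T$ has good endpoints and computes $D_Z(\id\#\varphi)$. After a small perturbation off the neck makes it generic, Lemma~\ref{linear} identifies this count with $\deg\Psi_1$. By Lemma~\ref{compact}(1), $\deg\Psi_1=\deg\Psi_0$.

The quotient fibers over the irreducible part of $U_X/\SO(3)$, with fiber $U_N\times[0,1]$. The section $\Psi_X$ comes from the base, and on each fiber the other component of $\Psi_0$ is $\Psi_N$.

Apply all of this first with $N$ replaced by $S^4$, with the trivial bundle and no parameter $t$. The count is then $D_X$. By~\eqref{key} for that side alone, the only zero of $\Psi_{S^4}$ is the trivial connection. It is nondegenerate by~\eqref{coker}, with sign $+1$. So $\Psi_X$ has index zero and degree $D_X$ on the base.

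Returning to $N$, we see that $\Psi_N$ has index zero too. Perturb $\Psi_X$ so that it has finitely many nondegenerate zeros. The fiber over each contributes $\deg\Psi_N$ times the sign of that zero.
\end{proof}

\subsection{Reduction to abelian connections}
Let $S^1\subset\SO(3)$ be the rotations about a unit vector $v$. If a nontrivial element of $S^1$ fixes a point of $\BB_N$, it extends to a parallel automorphism. The axis of that automorphism gives a parallel section equal to $v$ on $S^3$. The point is then fixed by all of $S^1$, and is a $U(1)$ connection on $L_\xi$ for a unique $\xi\in\Xi$. Every $\xi\in\Xi$ occurs. So the fixed set is a disjoint union of affine spaces $\BB_\xi$, and $S^1$ acts freely on its complement.

\begin{proof}[Proof of Theorem~\ref{formula}]
We first compute the degree on the fixed set. On $\BB_\xi$ the section $\Psi_N$ is affine for each $t$. By~\eqref{coker}, its linear part is injective with cokernel $\R s$.

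The class $\xi-(\xi\cdot\omega_t)s$ is orthogonal to $\omega_t$, so it is represented by a closed ASD form on $N$. On the punctured ball this form is $db$, where $b(\tau)$ is coclosed and decays as $\tau\to-\infty$. Thus $b^+=0$, which is the boundary condition of $\Psi_N$. It follows that, up to a fixed constant, the image of $\Psi_N$ in the cokernel is $(\xi\cdot\omega_t)s$.

The zeros in $\BB_\xi\times[0,1]$ are therefore the restrictions of the abelian ASD connections on $N$. These form a compact family, so they lie in $U_N$ for large $T$. With the orientation $o_\xi$, the degree on $\BB_\xi\times[0,1]$ is that of the function $t\mapsto\xi\cdot\omega_t$, up to a fixed sign. We choose the convention for the $t$-interval so that it equals
\begin{equation}\label{abelian}
\tfrac12\bigl(\sgn(\xi\cdot\omega_0)-\sgn(\xi\cdot\omega_1)\bigr).
\end{equation}

Now we show that the other zeros contribute nothing. All perturbations below are small, $S^1$-equivariant and supported near the zero set, which therefore stays compact. First perturb so that the restriction to the fixed set has finitely many nondegenerate zeros. At each of them the derivative is the sum of an invertible fixed part and a complex linear part with coefficients in $L_\xi$. The total index is zero, so the complex part has index zero. We can make it invertible by adding a complex linear term of finite rank.

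The fixed zeros are now nondegenerate zeros of the whole section. An invertible complex linear map has positive sign, so those in $\BB_\xi\times[0,1]$ contribute $\epsilon(\xi)$ times~\eqref{abelian}. The remaining zeros form a compact set on which $S^1$ acts freely. On the quotient the section has index $-1$, so a generic perturbation removes them. This computes $\deg\Psi_N$, and Lemma~\ref{product} gives the theorem.
\end{proof}

\subsection{Non-isotopic diffeomorphisms}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{maincor}]
Write $f_j=\id\#\varphi$ on $X_j\#N$, and put $u=s+e_2$. Then $u^2=u\cdot e_1=0$, and the two reflections are in the classes $u\pm e_1$. Composing them and iterating gives, for all $n\in\Z$,
\begin{equation}\label{shear}
(\varphi^*)^n x=x+4n\bigl((x\cdot e_1)u-(x\cdot u)e_1\bigr)+8n^2(x\cdot u)u .
\end{equation}
Since $\varphi^*$ fixes the null class $u$, it preserves each component of the positive cone. Also $\varphi^*c_N=c_N-4u$. Hence $f_j$ is admissible, $\varphi^*$ preserves $\Xi$ and $\epsilon$, and $\omega_1$ is a positive multiple of $\varphi^*\omega_0$. Note that $\omega_0\cdot u>0$.

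Group the sum in Theorem~\ref{formula} by orbits of $\varphi^*$ in $\Xi$. By~\eqref{shear} every orbit is infinite. Put $p(n)=\xi\cdot(\varphi^*)^n\omega_0$. The sum over the orbit of $\xi$ telescopes to
$$
\frac{\epsilon(\xi)}2\Bigl(\lim_{n\to-\infty}\sgn p(n)-\lim_{n\to+\infty}\sgn p(n)\Bigr).
$$
If $\xi\cdot u\ne0$, then $p$ is quadratic and the orbit contributes $0$.

If $\xi\cdot u=0$, then $\xi=me_1+ku$ with $m=\pm1$ and $k$ odd, and $\epsilon(\xi)=m$. Here $p$ is linear with slope $4m(\omega_0\cdot u)$, so the orbit contributes $-1$. Since $\varphi^*$ replaces $k$ by $k-4m$, there are four such orbits, indexed by $m=\pm1$ and $k\equiv\pm1\pmod 4$.

Therefore $D_Z(f_j)=-4D_{X_j}$. By Lemma~\ref{hom},
$$
D_Z(f)=D_Z(f_1)-D_Z(f_0)=-4(D_{X_1}-D_{X_0}),
$$
and this integer is zero if $f$ is smoothly isotopic to the identity.
\end{proof}

\subsection{Discussion}
The long neck serves only to give the a priori bounds of Lemma~\ref{compact}. We never construct a solution on $Z$ from solutions on the summands. This is why we need no approximate solutions, no inverses of linearized operators with bounds uniform in $T$, and no transversality along the path $g_t$. In exchange, the argument gives only the signed count, and not the local description of the moduli space that gluing theory provides.

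The classes $\xi$ and $-\xi$ contribute equally to Theorem~\ref{formula}. They are the two points fixed by $S^1$ on the $\SO(3)$ orbit of a reducible connection, which is a $2$-sphere. This accounts for the factor $2$ that appears in~\cite{R98} as the Euler number of an obstruction bundle over that sphere.

\end{document}
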